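\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aut}{\mathrm{Aut}}

\title[Quantum Symmetries of Finite Spaces]
{A Short Proof of Wang's Theorem on Quantum Symmetries of Finite Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wang's theorem: a finite dimensional
$C^*$-algebra has a universal compact quantum group of symmetries exactly
when it is commutative, and it always has one when the standard trace is
required to be invariant. Non-existence is read off from the norm of a
single matrix entry.
\end{abstract}

\maketitle

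\section{Introduction}

Which quantum group should play the role of the automorphism group of a
space? The question was raised by Connes in 1995. Building on Manin's view
of quantum groups as universal symmetry objects \cite{Manin}, Wang answered
it for finite spaces, that is, for the $C^*$-algebras
$B=\bigoplus_{x=1}^m M_{n_x}(\C)$. His main result
\cite[Theorem 6.1]{Wang} makes three assertions. If $B$ is commutative,
there is a universal compact quantum group acting on $B$. If $B$ is not
commutative, there is none. For every $B$, there is a universal one among
those that preserve the standard trace $\psi$, and it has an explicit
presentation.

In this paper we prove all three assertions. We use the basic definitions
of the theory, the existence of the Haar state (once), and the existence of
$SU_q(2)$. No result of \cite{Wang} is assumed. The proof compares with
earlier ones as follows.

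First, in the commutative case one has to show that every action preserves
the counting measure. Bichon \cite[Theorem 3.8]{Bichon} proved this in the
wider setting of cosemisimple Hopf algebras. He averages the counting
measure, expresses the antipode through the resulting weights, deduces
orthogonality within the columns of the matrix of the action, and from this
obtains the column sums. We keep his averaging step and his observation
that the column sums are invertible, and replace the rest by one
inequality.

Second, in the noncommutative case Wang constructs a family of quantum
groups $A^Q_{aut}(B)$, shows that a universal object would belong to it,
and compares classical points. Bichon remarks in \cite[\S 2.4]{Bichon} that
the quantum $SO(3)$ groups account for non-existence, and So{\l}tan
\cite{SoltanSO} classified the actions on $M_2(\C)$ by means of these
groups and their invariant states. We test against the same examples, the
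adjoint actions of $SU_q(2)$, but need no auxiliary family, invariant state
or classification. One entry of the inverse of the matrix of the action has
norm at least $1/q$, and a universal object would bound it uniformly in
$q$.

Finally, the standard account of the measured case is due to Banica
\cite[\S 1]{Banica}. It uses a presentation by intertwiners,
Tannaka--Krein duality and quantum dimension. We work with Wang's own
relations, read as saying that a linear map and its transpose are both
unital $*$-homomorphisms. The coproduct then comes from composition and the
antipode from transposition. This part is a streamlining of known ideas.
Unitarity is obtained as in \cite[Lemma 1.2]{Banica} and
\cite[Theorem 2.1]{SoltanSG}, and the antipode is used to transpose
relations as in \cite[\S 4]{Wang}. Closely related readings of the
relations are the quantum bijections of \cite{MRV} and the generalized
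magic matrices of \cite{BanicaBook}. The steps for which we know no earlier
source are the inequality and the norm estimate mentioned above.

Sect.~2 contains the definitions. Sects.~3, 4 and 5 are independent of one
another and treat commutative, noncommutative and measured spaces in turn.
They are put together in Sect.~6.

\medskip\noindent
{\em Convention on terminology.}
Compact quantum groups are those of Woronowicz \cite{WorCMP,WorCQG}. For
such a quantum group $A$ we write $\Phi$ for the coproduct, $\cA$ for the
canonical dense Hopf $*$-algebra, and $\epsilon,\kappa$ for the counit and
antipode of $\cA$. The Haar state $h$ satisfies
$(h\otimes\id)\Phi(a)=h(a)1$. As in \cite{Wang}, $A$ is taken to be
{\em full}, i.e.\ to be the enveloping $C^*$-algebra of $\cA$. It is of
{\em Kac type} if $\kappa^2=\id$.

\medskip\noindent
{\em Notation.}
Let $E=\{e_{kl,x}\}$ be the basis of matrix units of $B$, and put
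$\psi(e_{kl,x})=\delta_{kl}$. The letters $e,f,g$, primed or not, range
over $E$. The set $E\cup\{0\}$ is closed under products and adjoints, and
$$
\psi(e^*f)=\delta_{e,f},\qquad 1=\sum_e\psi(e)\,e .
$$
For a matrix $u=(u_{e,f})$ we put $(u^t)_{e,f}=u_{f,e}$ and
$(u^*)_{e,f}=u_{f,e}^*$. Maps are applied to matrices entry by entry. The
set with $m$ points is denoted by $X_m$.

\section{The notion of an action and its matrix}

We recall the definitions of \cite[\S 2]{Wang}, in the form they take when
$B$ is finite dimensional.

\begin{definition}
An {\bf action} of a compact quantum group $A$ on $B$ is a unital
$*$-homomorphism $\alpha:B\to B\otimes\cA$ such that
$$
(\alpha\otimes\id)\alpha=(\id\otimes\Phi)\alpha,\qquad
(\id\otimes\epsilon)\alpha=\id .
$$
The pair $(A,\alpha)$ is a {\bf quantum transformation group} of $B$. It
{\bf preserves} $\psi$ if $(\psi\otimes\id)\alpha(b)=\psi(b)1$ for all
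$b\in B$.

A {\bf morphism} from $(\tilde A,\tilde\alpha)$ to $(A,\alpha)$ is a unital
$*$-homomorphism $\pi:A\to\tilde A$ that intertwines the coproducts and
satisfies $(\id\otimes\pi)\alpha=\tilde\alpha$. A {\bf quantum automorphism
group of $B$} is a final object of the resulting category. A {\bf quantum
automorphism group of $(B,\psi)$} is a final object of the full subcategory
of objects that preserve $\psi$.
\end{definition}

Let $D$ be a unital $C^*$-algebra. Every linear map $B\to B\otimes D$ has
the form
$$
\alpha_u(f)=\sum_e e\otimes u_{e,f}
$$
for a unique matrix $u$ over $D$. Comparing coefficients, and setting
$u_{e,0}=0$, we see that $\alpha_u$ is multiplicative, $*$-preserving and
unital if and only if, respectively,
\begin{align}
\sum_{gg'=e}u_{g,f}\,u_{g',f'}&=u_{e,ff'},\label{mult}\\
u_{e,f}^*&=u_{e^*,f^*},\label{star}\\
\sum_f\psi(f)\,u_{e,f}&=\psi(e)1\label{unit}
\end{align}
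for all values of the free indices. Likewise, $\alpha_u$ preserves $\psi$
if and only if $\sum_e\psi(e)u_{e,f}=\psi(f)1$ for all $f$. This is
\eqref{unit} for $u^t$, so
\begin{equation}\label{inv}
\alpha_u\text{ preserves }\psi\iff\alpha_{u^t}\text{ is unital}.
\end{equation}

The two identities in the definition of an action say that
\begin{equation}\label{corep}
\Phi(u_{e,f})=\sum_g u_{e,g}\otimes u_{g,f},\qquad\epsilon(u)=I .
\end{equation}
By the antipode axiom, {\em the matrix of an action is therefore
invertible}, with
\begin{equation}\label{inverse}
u^{-1}=\kappa(u).
\end{equation}
Lastly, the condition $(\id\otimes\pi)\alpha_u=\alpha_{\tilde u}$ on a
morphism means that $\pi(u)=\tilde u$.

\section{Quantum symmetries of the finite space $X_m$}

Here $B=C(X_m)$, the basis $E$ consists of the $m$ minimal projections, and
$\psi$ is the counting measure.

\begin{proposition}\label{comm}
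Every action of a compact quantum group on $C(X_m)$ preserves $\psi$.
\end{proposition}

\begin{proof}
Let $u$ be the matrix of the action. By \eqref{mult}--\eqref{unit}, each
row of $u$ consists of mutually orthogonal projections with sum $1$. We
must show that the column sums $s_f=\sum_e u_{e,f}$ are equal to $1$. Since
$\sum_f s_f=m1$, it is enough to show that $s_f\geq1$ for every $f$.

The matrix $u^*u=\mathrm{diag}(s_f)$ is invertible. Hence each $s_f$ is
positive and invertible, and $\mu_f=h(s_f)>0$. Applying $h\otimes\id$ to
$\Phi(s_f)=\sum_e s_e\otimes u_{e,f}$ gives
$$
\mu_f1=\sum_e\mu_e\,u_{e,f}.
$$
In particular $\mu_eu_{e,f}\leq\mu_f1$, so $\mu_e\leq\mu_f$ whenever the
projection $u_{e,f}$ is nonzero. The right-hand side is therefore at most
$\mu_fs_f$, and $s_f\geq1$.
\end{proof}

\noindent
{\em Remark.}
The row relations and invertibility alone would not suffice. If $p\neq p'$
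are projections in $M_2(\C)$ with $\|p-p'\|<1$, the matrix
$\left(\begin{smallmatrix}p&1-p\\1-p'&p'\end{smallmatrix}\right)$
satisfies \eqref{mult}--\eqref{unit} and is invertible, but its column sums
are $1\pm(p-p')$ and it is not unitary. Thus the identity
$\tilde u\tilde u^*=I$ used in the proof of \cite[Theorem 3.1]{Wang} needs
an argument such as Bichon's or the one above.

\section{Quantum symmetries of finite spaces containing $M_2(\C)$}

Let $0<q<1$. By \cite{WorSU}, the universal unital $C^*$-algebra
$A_q=C(SU_q(2))$ on two generators $a,c$ for which
$$
v=\begin{pmatrix}a&-qc^*\\ c&a^*\end{pmatrix}
$$
is unitary is a full compact quantum group, with
$\Phi(v_{kl})=\sum_rv_{kr}\otimes v_{rl}$, $\epsilon(v)=I$ and
$\kappa(v)=v^*$. It is represented on the Hilbert space with orthonormal
basis $\xi_0,\xi_1,\dots$ by $a\xi_n=\sqrt{1-q^{2n}}\,\xi_{n-1}$ (so
$a\xi_0=0$) and $c\xi_n=q^n\xi_n$. From the $(1,2)$ entry of
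$\kappa(v)=v^*$ and from $c^*\xi_0=\xi_0$ we get
\begin{equation}\label{suq}
\kappa(c^*)=-q^{-1}c^*,\qquad\|(c^*)^2\|\geq1 .
\end{equation}

\begin{proposition}\label{noncomm}
If $B$ is not commutative, it has no quantum automorphism group.
\end{proposition}

\begin{proof}
Fix a summand of $B$ of size at least $2$, and write $e_{kl}$ for its
matrix units. The element
$$
V=\sum_{k,l=1}^2e_{kl}\otimes v_{kl}+(1-e_{11}-e_{22})\otimes1
$$
of $B\otimes\cA_q$ is unitary. It satisfies $(\id\otimes\epsilon)V=1$ and,
in leg notation, $(\id\otimes\Phi)V=V_{[12]}V_{[13]}$. Hence
$b\mapsto V(b\otimes1)V^*$ is an action of $A_q$ on $B$. Let $u_q$ be its
matrix. The coefficient of $e_{12}$ in $V(e_{21}\otimes1)V^*$ is
$v_{12}v_{21}^*=-q(c^*)^2$. By \eqref{inverse} and \eqref{suq},
$$
(u_q^{-1})_{e_{12},e_{21}}=\kappa\bigl(-q(c^*)^2\bigr)=-q^{-1}(c^*)^2 .
$$

Suppose that $(A,\alpha_u)$ is a final object. For each $q$ there is a
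unital $*$-homomorphism $A\to A_q$ taking $u$ to $u_q$, and hence $u^{-1}$
to $u_q^{-1}$. Since $*$-homomorphisms are contractive,
$$
\|(u^{-1})_{e_{12},e_{21}}\|\geq q^{-1}\qquad\text{for all }0<q<1,
$$
which is absurd.
\end{proof}

\section{Quantum symmetries of the measured finite space $(B,\psi)$}

Call a matrix $u$ over a unital $C^*$-algebra {\bf magic} if both
$\alpha_u$ and $\alpha_{u^t}$ are unital $*$-homomorphisms, that is, if
both $u$ and $u^t$ satisfy \eqref{mult}--\eqref{unit}. Note that
\eqref{star} is the same condition for $u$ as for $u^t$. Writing
$a^{kl}_{rs,xy}$ for the entry in row $e_{kl,x}$ and column $e_{rs,y}$,
the conditions read
\begin{gather*}
\sum_p a^{kp}_{ij,xy}a^{pl}_{rs,xz}
   =\delta_{jr}\delta_{yz}a^{kl}_{is,xy},\qquad
\sum_p a^{sr}_{lp,yx}a^{ji}_{pk,zx}
   =\delta_{jr}\delta_{yz}a^{si}_{lk,yx},\\
(a^{kl}_{ij,yz})^*=a^{lk}_{ji,yz},\qquad
\sum_{z,r}a^{kl}_{rr,yz}=\delta_{kl},\qquad
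\sum_{y,r}a^{rr}_{kl,yz}=\delta_{kl}.
\end{gather*}
These are exactly the five defining relations of \cite[Theorem 5.1]{Wang}.
We shall not need them in this form.

\begin{lemma}\label{unitary}
If $\alpha_u$ is a $*$-homomorphism preserving $\psi$, then $u^*u=I$.
Every magic matrix is unitary.
\end{lemma}

\begin{proof}
The first claim follows from
$$
(u^*u)_{e,f}=(\psi\otimes\id)\bigl(\alpha_u(e)^*\alpha_u(f)\bigr)
=\psi(e^*f)1=\delta_{e,f}1 .
$$
If $u$ is magic, this applies to both $u$ and $u^t$, by \eqref{inv}. So
$u^*u=I$, and by \eqref{star}
$$
(uu^*)_{e,f}=\sum_gu_{e^*,g^*}^*\,u_{f^*,g^*}
=\bigl((u^t)^*u^t\bigr)_{e^*,f^*}=\delta_{e,f}1 .
$$
\end{proof}

The entries of a magic matrix thus have norm at most $1$, and the scalar
matrix $I$ is magic. So there is a nonzero universal unital $C^*$-algebra
generated by the entries of a magic matrix $u$. This is Wang's algebra
$A_{aut}(B)$.

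\begin{theorem}\label{measured}
Let $A=A_{aut}(B)$, with generating matrix $u$. Then

(1). $A$ is a compact matrix quantum group of Kac type, and $\alpha_u$ is
an action of $A$ on $B$ preserving $\psi$;

(2). $(A,\alpha_u)$ is the quantum automorphism group of $(B,\psi)$;

(3). The group of characters of $A$ is $\Aut(B)$.
\end{theorem}

\begin{proof}
(1). Let $\cA$ be the dense $*$-algebra generated by the entries of $u$. By
the definition of a compact matrix quantum group
\cite[Definition 1.1]{WorCMP}, we need a unital $*$-homomorphism
$\Phi:A\to A\otimes A$ as in \eqref{corep}, and a linear antimultiplicative
map $\kappa:\cA\to\cA$ with $\kappa(u)=u^{-1}$ and
$\kappa(\kappa(a^*)^*)=a$.

Put $w_{e,f}=\sum_gu_{e,g}\otimes u_{g,f}$, and let $\sigma$ be the flip of
$A\otimes A$. Then
$$
\alpha_w=(\alpha_u\otimes\id)\alpha_u,\qquad
\alpha_{w^t}=(\id\otimes\sigma)(\alpha_{u^t}\otimes\id)\alpha_{u^t}
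$$
are composites of unital $*$-homomorphisms. So $w$ is magic, and
$u\mapsto w$ defines $\Phi$.

The magic relations are symmetric under transposition and have integer
coefficients. So $u^t$ is magic over the complex conjugate algebra of $A$,
and $u\mapsto u^t$ defines a conjugate-linear unital $*$-homomorphism
$\theta:A\to A$ with $\theta^2=\id$. Put $\kappa(a)=\theta(a)^*$. This map
is linear and antimultiplicative, preserves $\cA$, commutes with $*$, and
satisfies $\kappa^2=\id$. By Lemma~\ref{unitary}, $\kappa(u)=u^*=u^{-1}$.

Thus $A$ is a compact matrix quantum group of Kac type, with counit
$u\mapsto I$. It is full, because a unital $*$-representation of $\cA$
takes $u$ to a magic matrix and so extends to $A$. By \eqref{corep} and
\eqref{inv}, $\alpha_u$ is an action preserving $\psi$.

(2). Let $\tilde u$ be the matrix of a $\psi$-preserving action of any
compact quantum group $\tilde A$. By Lemma~\ref{unitary} and
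\eqref{inverse}, $\tilde\kappa(\tilde u)=\tilde u^{-1}=\tilde u^*$. Hence
the map $a\mapsto\tilde\kappa(a)^*$ takes $\tilde u$ to $\tilde u^t$. This
map reverses products twice, so it is a unital ring homomorphism of
$\tilde\cA$. It therefore carries \eqref{mult} and \eqref{unit} for
$\tilde u$ to the same relations for $\tilde u^t$. So $\tilde u$ is magic,
and there is a unique unital $*$-homomorphism $\pi:A\to\tilde A$ with
$\pi(u)=\tilde u$. By \eqref{corep}, $\pi$ intertwines the coproducts.

(3). Characters of $A$ correspond to scalar magic matrices, and by
\eqref{corep} convolution corresponds to the matrix product. A scalar magic
matrix is unitary, so it defines an automorphism of $B$. Conversely, the
compact group $\Aut(B)$ preserves $\psi$, since $\psi$ equals $1$ on all
minimal projections and these span $B$. By the proof of (2), applied to
$C(\Aut(B))$, the matrix of every automorphism is magic.
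\end{proof}

\section{The main result}

We now have all of \cite[Theorem 6.1]{Wang}.

\begin{theorem}[Wang]\label{main}
Let $B=\bigoplus_{x=1}^mM_{n_x}(\C)$.

(1). The category of all compact quantum transformation groups of $B$ has a
final object if and only if $B=C(X_m)$. In that case the final object is
$A_{aut}(B)$.

(2). The pair $(B,\psi)$ always has a quantum automorphism group, namely
$A_{aut}(B)$ with the presentation and action of Sect.~5. It is of Kac type
and contains $\Aut(B)$.
\end{theorem}

\begin{proof}
(1). If $B=C(X_m)$, every action preserves $\psi$ by
Proposition~\ref{comm}, so the final object of Theorem~\ref{measured} is
final among all actions. Otherwise $B$ is not commutative, and
Proposition~\ref{noncomm} applies.

(2). This is Theorem~\ref{measured}.
\end{proof}

\noindent
{\em Concluding Remarks.}
(1). The proof of Proposition~\ref{noncomm} uses neither the uniqueness of
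morphisms nor their compatibility with coproducts. It shows that no
invertible matrix over a unital $C^*$-algebra can be mapped to all the
$u_q$ by unital $*$-homomorphisms.

(2). Classical points alone do not detect the obstruction. A morphism
between faithful actions gives only an inclusion between their groups of
classical points. These groups lie in $\Aut(B)$, all of which is already
contained in $A_{aut}(B)$. Sect.~4 thus also supplies the nonclassical
examples that the last step of the proof in \cite[\S 6]{Wang} needs.

(3). In Theorem~\ref{main}.(2) one cannot replace $\psi$ by an arbitrary
positive functional. For $B=\C\oplus M_2(\C)$, the actions of Sect.~4 all
preserve the character $\phi$ of $B$, so the same proof shows that
$(B,\phi)$ has no quantum automorphism group.

\end{document}
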